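# Empirical barycenters in CAT(κ) spaces: beyond the hemisphere, with the sharp constant and optimal deviations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known dimension-free error bounds for empirical barycenters in general CAT(1) spaces require the data to lie in a ball of radius $r<\pi/2$. We replace this by the moment condition $h=\mathbb E[D\cot D]>0$, where $D$ is the distance from an observation to the barycenter. This condition allows full support on a sphere. We bound the mean squared error by a universal multiple of $\sigma^2/(h^2n)$, and show that the optimal asymptotic constant is 1. For data in a ball of radius $r$, we identify the optimal coefficient of $\sigma^2/n$ as $(\tan r/r)^2$, up to an explicit factor $1+O(\tan^2r/n)$. We also prove a Hoeffding-type inequality whose deviation term scales as $h^{-1/2}$ rather than $h^{-1}$. As a consequence, the empirical barycenter is minimax optimal, up to universal constants, simultaneously in the radius, the sample size and the confidence level.

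## 1. Introduction

Let $(M,d)$ be a complete, separable, geodesic CAT(1) space. Results for CAT(κ) spaces with $\kappa>0$ follow by replacing $d$ with $\sqrt\kappa\,d$.

Let $X_1,\dots,X_n$ be independent, square-integrable random points with a common barycenter $b$. That is, $b$ minimizes $y\mapsto\mathbb E\,d(X_i,y)^2$ for each $i$. Put
$$D_i=d(X_i,b),\qquad \sigma_i^2=\mathbb ED_i^2,\qquad \sigma^2=\frac1n\sum_i\sigma_i^2,\qquad F_n(y)=\frac1{2n}\sum_i d(X_i,y)^2 .$$
An empirical barycenter is a measurable minimizer $\hat b$ of $F_n$. Its error is $\hat t=d(\hat b,b)$.

We say that **$(B_r)$ holds** if all $X_i$ lie almost surely in one closed ball $B(o,r)$ with $0<r<\pi/2$. Every probability measure on such a ball has a unique barycenter, and this barycenter lies in the ball [Yo, Theorem B].

### 1.1 Previous results

Brunel and Serres [BS] work under $(B_r)$ with $r<\pi/4$. For i.i.d. data they prove $\mathbb E\hat t^2\le64\pi\sigma^2/(\alpha^2n)$, where $\alpha=4r\cot 2r$. They also prove Hoeffding and Bernstein inequalities with a factor $1/\alpha$. Their Open Questions 2 and 4 ask for the optimal constants.

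Two papers from October 2026 reach every radius $r=\pi/2-\varepsilon$ with $\varepsilon>0$.

- Schötz [Sc] proves $\mathbb E\hat t^2\le(2r/\sin2r)^4\,V/n$ for i.i.d. data, where $V=\frac12\mathbb E\,d(X_1,X_2)^2\le2\sigma^2$, and gives refinements of this constant. He shows that a coefficient of order $\varepsilon^{-2}$ is necessary along a family of fixed diameter, and his diameter-dependent bound attains that order on this family.
- Boukhateb, Brunel and Stromme [BBS] obtain a coefficient of $\sigma^2/n$ that tends to the optimal value 1 in the flat limit. As they note, it grows faster than Schötz's refined coefficient when $\varepsilon\to0$.

Both papers derive their high-probability bounds from the bounded differences inequality. One observation can move $\hat b$ by order $1/(n\varepsilon)$ when $n\varepsilon\ge1$ (see the end of Section 6). At confidence $1-e^{-x}$, that method therefore cannot give a deviation term of smaller order than $\varepsilon^{-1}\sqrt{x/n}$.

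Rico and Schötz [RS] treat dependent data, again under $(B_r)$. The dimension-free bounds of Le Gouic, Paris, Rigollet and Stromme [LPRS] need a lower curvature bound. For certain rotationally symmetric laws on spheres, Pal [Pa] finds $(\tan r/r)^2$ as the limit of $n\mathbb E\hat t^2/\sigma^2$ when first $n$ and then the dimension tend to infinity.

### 1.2 New results

For $0\le u<\pi$, let $g(u)=u\cot u$ and $w(u)=u/\sin u$, with $g(0)=w(0)=1$. If all $D_i<\pi$ almost surely, define
$$h=\frac1n\sum_i\mathbb E\,g(D_i)\in[-\infty,1].$$

**Theorem 1 (no ball condition).** *Assume that all $D_i<\pi$ almost surely and that $h>0$. Let $\hat b$ be any random point with $F_n(\hat b)\le F_n(b)$, for instance an empirical barycenter. Let $x>0$.*

*(a) We have*
$$\mathbb E\hat t^2\le \frac{144\,\sigma^2}{h^2n}.$$

*(b) With probability at least $1-e^{-x}$,*
$$\hat t\le\frac{11\,\sigma}{h\sqrt n}+8\sqrt{\frac{x}{hn}}.$$

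*(c) Suppose all $D_i\le R$ almost surely ($R=\pi$ is always allowed). With probability at least $1-e^{-x}$,*
$$\hat t\le\frac{(12+10\sqrt x)\,\sigma}{h\sqrt n}+\frac{3Rx}{hn}.$$

*(d) For an i.i.d. sequence and any choice of empirical barycenters,*
$$\limsup_{n\to\infty}n\,\mathbb E\hat t^2\le\frac{\sigma^2}{h^2}.$$
*For every $h\in(0,1)$, the coefficient $1/h^2$ is optimal.*

For example, the law $(1-m)\delta_b+m\,\mathrm{Unif}(\mathbb S^k)$, with $k\ge2$ and $0<m<1-1/k$, has full support and $h=1-mk/(k-1)>0$.

The condition $h>0$ cannot be relaxed to $h\ge0$. For the uniform law on the two poles of $\mathbb S^2$, every point of the equator is a barycenter, and $h=0$.

**Theorem 2 (the sharp constant on balls).** *Assume $(B_r)$ and let $\hat b$ be the empirical barycenter. Put $a=r\cot r$. Put $L_r=1/\cos^2r$ if $r\le\pi/4$, and $L_r=2\tan r$ otherwise. Then $h\ge a$, and the following hold for every $n$.*

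*(a)* $\ \mathbb E\sin^2(\hat t\wedge\frac\pi2)\le\dfrac{\sigma^2}{a^2n}$.

*(b)* $\ \mathbb E\hat t^2\le\min\Big\{L_r^2,\ \dfrac1{a^2}\Big(1+\dfrac{90\tan^2r}{n}\Big)\Big\}\dfrac{\sigma^2}{n}$.

*(c) If the ball is centered at $b$, then* $\mathbb E\hat t^2\le\dfrac{\sigma^2}{a^2n}$.

*(d) There are laws $\mu_k$ on $\mathbb S^k$ satisfying $(B_r)$ with $o=b$, $\sigma=r$ and $h=a$, such that for i.i.d. samples*
$$\lim_{k\to\infty}\mathbb E\sin^2\hat t=\frac{\sigma^2}{a^2(n+\tan^2r)}.$$
*Hence the constant $1/a^2$ in (a) and (c) is optimal.*

Let $A_n(r)$ be the best constant in $\mathbb E\hat t^2\le A_n(r)\sigma^2/n$, over all spaces and laws satisfying $(B_r)$. Theorem 2 gives
$$\Big(1+\frac{\tan^2r}{n}\Big)^{-1}\le\frac{A_n(r)}{(\tan r/r)^2}\le\min\Big\{\pi^2,\ 1+\frac{90\tan^2r}{n}\Big\}.$$

**Theorem 3 (minimax deviations).** *For $0<r<\pi/2$, $n\ge1$ and $x>0$, put*
$$\Delta=r\min\Big\{1,\ \frac1{\sqrt n\cos r}+\sqrt{\frac{x}{n\cos r}}\Big\}.$$

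*(a) Under $(B_r)$, the empirical barycenter satisfies $\mathbb P(\hat t>20\Delta)\le e^{-x}$.*

*(b) Fix a ball of radius $r$ in $\mathbb S^{2n}$. For every estimator $\tilde b$ based on $n$ i.i.d. observations, there is a law on this ball whose barycenter $b$ satisfies $\mathbb P\big(d(\tilde b,b)\ge\Delta/12\big)\ge e^{-x}/4$.*

Thus, near the hemisphere, the correct deviation term is $\varepsilon^{-1/2}\sqrt{x/n}$.

For empirical barycenters, these results answer Open Question 2 of [BS] up to the factor $1+O(\tan^2r/n)$, and Open Question 4 up to universal constants. We do not decide whether the factor $1+90\tan^2r/n$ can be removed for balls not centered at $b$. Like [BS], we assume independence and a common barycenter, so we do not cover the more general sampling schemes of [Sc] and [RS].

### 1.3 Methods and credit

We linearize in the tangent cone, as do [LPRS] and [BBS], and we add vectors there by a variant of Sturm's inductive mean [St]. Cosine comparison also underlies the variance inequalities of [Yo] and [Sc]. Using the center of the ball to obtain positivity at a critical point is an idea from uniqueness proofs such as [Af].

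Theorem 1(b) rests on the fact that $e^{-u^2/6}$ is a concave function of $\cos u$. Exp-concavity and regularized-leader potentials are standard in online learning [HAK, EGMRW]. Here they yield a supermartingale indexed by the observations, with no entropy or dimension term.

## 2. Geometric preliminaries

We repeatedly use the expansion
$$g(u)=1-\sum_{k\ge1}\gamma_ku^{2k}\qquad(0\le u<\pi),\qquad \gamma_k>0,\quad\gamma_1=\tfrac13. \tag{1}$$
In particular, $g$ is decreasing and concave.

The completed tangent cone $T_p$ at $p\in M$ is a complete CAT(0) space [BH, II.3.19]. Write $|v|$ for the distance from $v$ to the vertex $0$, and put
$$\langle u,v\rangle=|u||v|\cos\angle(u,v)=\tfrac12\big(|u|^2+|v|^2-d_{T_p}(u,v)^2\big).$$
If $d(p,q)<\pi$, then $\log_pq$ is the vector of length $d(p,q)$ in the direction of the geodesic from $p$ to $q$. It depends continuously on $q$ [BH, II.3.3]. We need three standard facts.

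**(F1)** *The map $v\mapsto\langle u,v\rangle$ is positively homogeneous, $|u|$-Lipschitz and geodesically concave.*

Indeed, for $|u|=1$ we have $-\langle u,v\rangle=\lim_{s\to\infty}\big(d_{T_p}(v,su)-s\big)$, which is a limit of convex 1-Lipschitz functions of $v$.

**(F2)** *Let $u\oplus v$ be twice the midpoint of $u$ and $v$. Then, for all $z\in T_p$,*
$$|u\oplus v|^2\le|u|^2+2\langle u,v\rangle+|v|^2,\qquad \langle u\oplus v,z\rangle\ge\langle u,z\rangle+\langle v,z\rangle .$$

The first inequality is the CAT(0) midpoint inequality. The second follows from (F1).

**(F3)** *If $p$ is a barycenter of $X$ and $d(p,X)<\pi$ almost surely, then $\mathbb E\langle\log_pX,v\rangle\le0$ for all $v\in T_p$.*

By the first variation formula [BH, II.3.6], the derivative of $\frac12d(X,\cdot)^2$ along a geodesic leaving $p$ in the unit direction $v$ is $-\langle\log_pX,v\rangle$. Dominated convergence gives the claim for these $v$. Homogeneity and density give it for all $v$.

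**Lemma 4.** *Let $p,q,y\in M$ with $D=d(p,q)<\pi$. Put $t=d(p,y)$ and $\beta_y=1-\cos(t\wedge\pi)$. Let $v_y=\frac{\sin t}{t}\log_py$ if $0<t<\pi$, and $v_y=0$ otherwise, so that $|v_y|^2=2\beta_y-\beta_y^2$. Then*
$$w(D)\cos\big(d(q,y)\wedge\pi\big)\le(1-\beta_y)\,g(D)+\langle\log_pq,v_y\rangle. \tag{2}$$
*Moreover, put $\ell=\frac12D^2-\frac12d(q,y)^2$ and $z=\langle\log_pq,v_y\rangle-\beta_y\,g(D)$. Then*
$$e^{\ell/3}\le1+z/3,\qquad\text{and in particular}\qquad\ell\le z. \tag{3}$$

*Proof.* Inequality (2) is an equality if $D=0$ or $t=0$. If $t\ge\pi$, it follows from $d(q,y)\ge\pi-D$. In the remaining case it reads
$$\cos\big(d(q,y)\wedge\pi\big)\le\cos D\cos t+\sin D\sin t\cos\angle_p(q,y).$$
If the triangle $pqy$ has perimeter less than $2\pi$, this is the CAT(1) angle comparison. Otherwise $D+t\ge\pi$ and $d(q,y)\wedge\pi\ge2\pi-D-t$. The left side is then at most $\cos(D+t)$, which is at most the right side.

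For (3), let $\varphi(s)=\frac12\arccos^2s$. By direct computation and (1),
$$\varphi'(\cos u)=-w(u),\qquad \varphi''(\cos u)=\frac{1-g(u)}{\sin^2u}\ge\frac{w(u)^2}{3}.$$
Thus $\varphi''\ge(\varphi')^2/3$, so $e^{-\varphi/3}$ is concave on $[-1,1]$.

Put $s=\cos(d(q,y)\wedge\pi)$. The tangent line of $e^{-\varphi/3}$ at $\cos D$, followed by (2), gives
$$e^{\ell/3}\le e^{(\varphi(\cos D)-\varphi(s))/3}\le1+\tfrac13w(D)(s-\cos D)\le1+z/3. \qquad\square$$

Under the assumptions of (F3), taking expectations in $\ell\le z$ gives a variance inequality valid for all $y\in M$:
$$\tfrac12\mathbb E\big[d(X,y)^2-d(X,p)^2\big]\ge\beta_y\,\mathbb E\,g(d(X,p)). \tag{4}$$

## 3. Two empirical quantities

From now on, all $D_i<\pi$ almost surely. Let $Y_i=\log_bX_i$, and define
$$G=\sup_{v\in T_b,\ |v|\le1}\frac1n\sum_i\langle Y_i,v\rangle,\qquad K=\sup_{0\le u\le\pi}\frac1n\sum_i\Big(D_i\mathbf 1_{D_i>u}-\mathbb E[D_i\mathbf 1_{D_i>u}]\Big).$$
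Both are nonnegative.

**Lemma 5.** *We have $\mathbb EG^2\le\sigma^2/n$ and $\mathbb EK^2\le4\sigma^2/n$. If all $D_i\le R$, then also*
$$\mathbb EG^4\le\frac{4\sigma^4}{n^2}+\frac{3R^2\sigma^2}{n^3}.$$

*Proof.* Let $S_0=0$ and $S_k=S_{k-1}\oplus Y_k$. By (F2), we have $nG\le|S_n|$ and
$$|S_k|^2\le|S_{k-1}|^2+2\langle S_{k-1},Y_k\rangle+D_k^2 .$$
By (F3) and independence, the middle term has nonpositive mean conditionally on $X_1,\dots,X_{k-1}$. Hence $\mathbb E|S_k|^2\le\sum_{i\le k}\sigma_i^2$, which proves the bound on $\mathbb EG^2$.

Now square the displayed inequality and use $(2\langle S_{k-1},Y_k\rangle+D_k^2)^2\le6|S_{k-1}|^2D_k^2+3D_k^4$. This gives
$$\mathbb E|S_k|^4\le\mathbb E|S_{k-1}|^4+8\sigma_k^2\sum_{i<k}\sigma_i^2+3R^2\sigma_k^2 .$$
Summing over $k$ proves the bound on $\mathbb EG^4$.

For $K$, let $\epsilon_i$ be independent random signs. Symmetrization gives
$$\mathbb E(nK)^2\le4\,\mathbb E\Big(\sup_u\sum_i\epsilon_iD_i\mathbf 1_{D_i>u}\Big)^2 .$$
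Condition on the $D_i$ and list them in decreasing order. The supremum is then at most the largest partial sum $U\ge0$ of the $\epsilon_iD_i$. By Lévy's inequality, for $s>0$,
$$\mathbb P(U\ge s)\le2\,\mathbb P\Big(\sum_i\epsilon_iD_i\ge s\Big)=\mathbb P\Big(\Big|\sum_i\epsilon_iD_i\Big|\ge s\Big).$$
So the conditional second moment of $U$ is at most $\sum_iD_i^2$, and the bound on $\mathbb EK^2$ follows. $\square$

## 4. Proof of Theorem 1

Put $\ell_i=\frac12D_i^2-\frac12d(X_i,\hat b)^2$, and write $t=\hat t$. By assumption $\sum_i\ell_i\ge0$. Since $d(X_i,\hat b)\ge|D_i-t|$, we have
$$\ell_i\le D_it-\tfrac12t^2,\qquad\text{and hence}\qquad t\le\frac2n\sum_iD_i<2\pi. \tag{5}$$

### 4.1 Parts (a) and (c)

We first prove the pathwise inequality
$$h\,\hat t\le2G+5K. \tag{6}$$

*Case $0<t<\pi$.* Let $\beta=1-\cos t$, and let $\xi$ be the unit direction from $b$ to $\hat b$. We have two bounds on $\ell_i$:

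- by (3), $\ell_i\le\sin t\,\langle Y_i,\xi\rangle-\beta g(D_i)$;
- by (5) and $\beta\le t^2/2$, $\ell_i\le\sin t\,\langle Y_i,\xi\rangle-\beta+(t+\sin t)D_i$.

Together they give
$$\ell_i\le\sin t\,\langle Y_i,\xi\rangle-\beta+k_t(D_i),\qquad k_t(D)=\min\big\{\beta(1-g(D)),\ (t+\sin t)D\big\}.$$

By (1), the function $k_t(D)/D$ is continuous and nondecreasing, with values in $[0,t+\sin t]$. By the layer-cake formula, $k_t$ is therefore a mixture of the functions $D\mathbf 1_{D>u}$, of total mass at most $t+\sin t$. So, simultaneously for all values of $t\in(0,\pi)$,
$$\frac1n\sum_ik_t(D_i)\le\frac1n\sum_i\mathbb E\,k_t(D_i)+(t+\sin t)K\le\beta(1-h)+(t+\sin t)K,$$
where the expectations are taken with $t$ fixed. Averaging the bounds on $\ell_i$ now gives
$$h\beta\le G\sin t+(t+\sin t)K .$$
Multiply by $t/\beta$ to obtain
$$ht\le2g(t/2)\,G+2\big(g(t/2)+w(t/2)^2\big)K .$$
The function $g(u)+w(u)^2=2g(u)-ug'(u)=2+\sum_k(2k-2)\gamma_ku^{2k}$ is increasing, and it equals $\pi^2/4$ at $u=\pi/2$. Thus $ht\le2G+\frac{\pi^2}2K$, which implies (6).

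*Case $t\ge\pi$.* The tangent line to $g$ at $\pi/2$ gives $g(u)\le\frac\pi2(\frac\pi2-u)$. Hence $\frac1n\sum_i\mathbb ED_i\le\frac\pi2-\frac{2h}\pi$. By (5), $t/2\le\frac1n\sum_i\mathbb ED_i+K$. Since $h\le1$,
$$K\ge\frac{t-\pi}2+\frac{2h}\pi\ge\frac{2ht}{\pi^2}.$$
This completes the proof of (6).

Let $Z=2G+5K$. By Lemma 5, $(\mathbb EZ^2)^{1/2}\le12\sigma/\sqrt n$. This proves (a).

For (c) we use Yurinskii's martingale argument [Yu]. Let $Z^{(i)}$ be obtained from $Z$ by replacing $(Y_i,D_i)$ with $(0,0)$, keeping the centering terms unchanged. Then $Z^{(i)}$ does not depend on $X_i$, and
$$-2D_i/n\le Z-Z^{(i)}\le7D_i/n .$$
Write $\mathbb E_i$ for the expectation given $X_1,\dots,X_i$. The martingale difference
$$(\mathbb E_i-\mathbb E_{i-1})Z=(\mathbb E_i-\mathbb E_{i-1})(Z-Z^{(i)})$$
is at most $9R/n$, and its conditional variance is at most $49\sigma_i^2/n^2$.

Consider a martingale starting at $0$, with increments at most $B$ and conditional variances summing to at most $V$. By Bernstein's inequality for martingales [Fr], its final value exceeds $\sqrt{2Vx}+Bx/3$ with probability at most $e^{-x}$. So, with probability at least $1-e^{-x}$,
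$$Z\le\frac{12\sigma}{\sqrt n}+7\sigma\sqrt{\frac{2x}n}+\frac{3Rx}n .$$
Together with (6), this proves (c).

### 4.2 Part (b)

Let $\hat\rho=2\sin\big((\hat t\wedge\pi)/2\big)$. With base point $b$ in Lemma 4, we have $\beta_{\hat b}=\hat\rho^2/2$. We shall prove that, for all $\rho>0$,
$$\mathbb P(\hat\rho\ge\rho)\le\exp\Big(-\frac{nh\rho^2}6+\rho\,\sigma\sqrt{\frac n3}\Big). \tag{7}$$

We may assume $\rho\le2$. Fix $\beta=\rho^2/2$, and define
$$\mathcal B=\{v\in T_b:|v|^2\le2\beta-\beta^2\},\qquad A_i(v)=1+\tfrac13\big(\langle Y_i,v\rangle-\beta g(D_i)\big).$$
By (F1), $A_i$ is concave and $(D_i/3)$-Lipschitz.

*Step 1: $A_i\ge1/3$ on $\mathcal B$.* Write $1-\beta=\cos\tau$ with $\tau\in(0,\pi]$. Then $|v|\le\sin\tau$ on $\mathcal B$, so
$$\langle Y_i,v\rangle-\beta g(D_i)\ge w(D_i)\big(\cos(D_i+\tau)-\cos D_i\big)\ge-w(D_i)(1+\cos D_i).$$
The last expression equals $-2g(D_i/2)$, which is at least $-2$.

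*Step 2: if $\hat\rho\ge\rho$, then $\prod_iA_i(v)\ge1$ for some $v\in\mathcal B$.* Take $\theta=\beta/\beta_{\hat b}\in(0,1]$ and $v=\theta v_{\hat b}$. Then $|v|^2=2\theta\beta-\beta^2$, so $v\in\mathcal B$. By (3) and convexity of the exponential,
$$A_i(v)\ge1-\theta+\theta e^{\ell_i/3}\ge e^{\theta\ell_i/3}.$$
The claim follows from $\sum_i\ell_i\ge0$.

*Step 3: a supermartingale bound.* For $N>0$, define on $\mathcal B$
$$\Phi_k(v)=\frac N2|v|^2-\sum_{i\le k}\log A_i(v).$$
This is a continuous, $N$-strongly convex function on a closed convex subset of a complete CAT(0) space. It has a unique minimizer $v_k$ [St, Proposition 1.7], and strong convexity gives
$$\Phi_k(v)\ge\Phi_k(v_k)+\frac N2\,d_{T_b}(v,v_k)^2 .$$
This inequality also shows that $v_k$ depends continuously on $Y_1,\dots,Y_k$, so it is measurable.

Put $W_k=e^{-\Phi_k(v_k)}$, so that $W_0=1$. Write $A=A_k(v_{k-1})$. The quadratic growth of $\Phi_{k-1}$ and the Lipschitz bound on $A_k$ give
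$$\frac{W_k}{W_{k-1}}\le\sup_{s\ge0}\Big(A+\frac{D_ks}3\Big)e^{-Ns^2/2}\le\sqrt{A^2+\frac{D_k^2}{9N}}\le A+\frac{D_k^2}{6N}.$$
The second inequality uses Cauchy–Schwarz and $1+Ns^2\le e^{Ns^2}$. The third uses $A\ge1/3$.

The point $v_{k-1}$ is a function of $X_1,\dots,X_{k-1}$. So (F3) gives $\mathbb E_{k-1}A\le1-\frac\beta3\mathbb E\,g(D_k)$. Iterating,
$$\mathbb EW_n\le\exp\Big(-\frac{n\beta h}3+\frac{n\sigma^2}{6N}\Big).$$

*Step 4: conclusion.* By Step 2, $W_n\ge e^{-N\beta}$ on the event $\{\hat\rho\ge\rho\}$. Markov's inequality gives
$$\mathbb P(\hat\rho\ge\rho)\le\exp\Big(N\beta+\frac{n\sigma^2}{6N}-\frac{n\beta h}3\Big).$$
Taking the infimum over $N>0$ proves (7).

The right side of (7) is at most $e^{-x}$ when
$$\rho=\frac{2\sqrt3\,\sigma}{h\sqrt n}+\sqrt{\frac{6x}{hn}}.$$
Finally, $\hat t\le\pi\hat\rho$, because $\hat t<2\pi$ by (5). Since $2\sqrt3\,\pi<11$ and $\sqrt6\,\pi<8$, part (b) follows.

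### 4.3 The upper bound in part (d)

Fix $\eta\in(0,1]$, and define
$$m_\eta(D)=\begin{cases}g(D+\eta),&D\le\pi-2\eta,\\ -16/(\pi-D),&D>\pi-2\eta.\end{cases}$$
Since $g(u)\ge-\pi/(\pi-u)$, we have $|m_\eta(D)|\le16/(\pi-D)$. The variable $1/(\pi-D_1)$ is integrable because $h>-\infty$. By dominated convergence, $\mathbb E\,m_\eta(D_1)\to h$ as $\eta\to0$.

Suppose $0<t=\hat t\le\eta$. Put $\tau=2\tan(t/2)\ge t$, and let $\xi$ be the unit direction from $b$ to $\hat b$. Let $\delta_i$ be the upper right derivative of $\frac12d(X_i,\cdot)^2$ at $\hat b$, along the unit-speed geodesic toward $b$. Minimality of $\hat b$ gives $\sum_i\delta_i\ge0$. We claim that
$$\delta_i\le\langle Y_i,\xi\rangle-\tau\,m_\eta(D_i). \tag{8}$$

If $t\le(\pi-D_i)/2$, apply $\ell\le z$ from (3) twice: with base $b$ and target $\hat b$, and with base $\hat b$ and target $b$. Adding the two inequalities and using the first variation formula gives
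$$0\le\sin t\,\big(\langle Y_i,\xi\rangle-\delta_i\big)-(1-\cos t)\big(g(D_i)+g(d(X_i,\hat b))\big).$$
Both values of $g$ are at least $g(D_i+t)\ge m_\eta(D_i)$. This gives (8).

If $t>(\pi-D_i)/2$, then $D_i>\pi-2\eta$, and
$$\delta_i-\langle Y_i,\xi\rangle\le2D_i+t\le8\le\frac{16\tau}{\pi-D_i}.$$
This gives (8) again.

Averaging (8) yields $\tau\cdot\frac1n\sum_im_\eta(D_i)\le G$. Given $h'\in(0,h)$, choose $\eta$ with $\mathbb E\,m_\eta(D_1)>h'$. Then $\hat t\le G/h'$ on the event
$$\Omega_n=\Big\{\hat t\le\eta,\ \ \frac1n\sum_im_\eta(D_i)\ge h'\Big\}.$$
By (a) and the law of large numbers, $\mathbb P(\Omega_n)\to1$. By (b), $n^2\mathbb E\hat t^4$ is bounded, so $n\mathbb E[\hat t^2\mathbf 1_{\Omega_n^c}]\to0$. Lemma 5 now gives $\limsup_n n\mathbb E\hat t^2\le\sigma^2/h'^2$, and we let $h'\uparrow h$.

Optimality is proved in Section 6. $\square$

## 5. Upper bounds on balls

Assume $(B_r)$. Put $c=\cos r$, so that $a=g(r)=c\,w(r)$.

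**Lemma 6.** *For each $p\in B(o,r)$, there are numbers $\alpha_1>0$ and $\alpha_2\ge0$ with $\alpha_1^2+\alpha_2^2\le1$, and a vector $\zeta\in T_p$ with $|\zeta|\le1$, such that*
$$\alpha_1\,g(d(p,q))+\alpha_2\langle\log_pq,\zeta\rangle\ge a\qquad\text{for all }q\in B(o,r). \tag{9}$$

*Proof.* Consider
$$\Lambda(u)=-\frac{g'(u)}{w'(u)}=\frac{u-\sin u\cos u}{\sin u-u\cos u}>0\qquad(0<u<\pi).$$
In the last fraction, numerator and denominator vanish at $0$, and the ratio of their derivatives is $2\sin u/u$, which is decreasing. By the monotone form of l'Hôpital's rule, $\Lambda$ is decreasing.

Let $\lambda=\Lambda(r)$. Since $(g+\lambda w)'=w'(\lambda-\Lambda)$ and $w'>0$, the function $g+\lambda w$ is minimal at $r$. Hence, for all $D\in[0,\pi)$,
$$c\,g(D)+\lambda c\,w(D)\ge a(c+\lambda).$$

Now let $D=d(p,q)\le2r<\pi$ and $s=d(p,o)$. Let $\zeta$ be the unit direction from $p$ to $o$, with $\zeta=0$ if $s=0$. Inequality (2) with $y=o$ gives
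$$c\,w(D)\le\cos s\;g(D)+\sin s\,\langle\log_pq,\zeta\rangle.$$
Combining the last two displays proves (9) with
$$\alpha_1=\frac{c+\lambda\cos s}{c+\lambda},\qquad\alpha_2=\frac{\lambda\sin s}{c+\lambda}.$$
These satisfy $\alpha_1^2+\alpha_2^2=(c^2+2c\lambda\cos s+\lambda^2)/(c+\lambda)^2\le1$. $\square$

**Proof of Theorem 2(a)–(c).** Let $\nu$ be a probability measure on the ball, with barycenter $p$. Integrating (9) and using (F3) gives
$$\int g(d(p,q))\,d\nu(q)\ge a/\alpha_1\ge a. \tag{10}$$
In particular, $h\ge a$.

Write $t=\hat t\le2r$ and $H=\frac1n\sum_ig(D_i)$. Apply (4) and (10) to the empirical measure at $\hat b$, and apply (3) at $b$. This gives
$$a(1-\cos t)\le F_n(b)-F_n(\hat b)\le G\sin t-H(1-\cos t).$$
Therefore
$$(a+H)\tan(t/2)\le G. \tag{11}$$

If $o=b$, then $H\ge a$. So $t\le2\tan(t/2)\le G/a$, and Lemma 5 proves (c).

In general, averaging (9) over the sample with $p=b$ gives $\alpha_1H+\alpha_2G\ge a$. Suppose $G<a$. Then $H>0$, and Cauchy–Schwarz gives $H^2+G^2\ge a^2$. By (11),
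$$\tan\frac t2\le\frac{G}{a+\sqrt{a^2-G^2}}=\tan\Big(\frac12\arcsin\frac Ga\Big).$$
So, whether or not $G<a$, we have the pathwise inequality
$$\sin\big(\hat t\wedge\tfrac\pi2\big)\le G/a. \tag{12}$$
With Lemma 5, this proves (a).

The ratio $t/\sin(t\wedge\frac\pi2)$ is increasing in $t$, and $\hat t\le2r$. So (12) gives $\hat t\le L_rG$, which proves the first bound in (b).

For the second bound, put $\Gamma=G/a$. We claim that
$$\hat t^2\le\Gamma^2+9\Gamma^4 .$$
If $\Gamma\ge1$, this holds because $\hat t<\pi$. If $\Gamma<1$, it holds because $\arcsin^2$ has nonnegative Taylor coefficients, so that $\arcsin^2\Gamma\le\Gamma^2+(\frac{\pi^2}4-1)\Gamma^4$.

We have $\sigma_i^2\le\mathbb E\,d(X_i,o)^2\le r^2$ and $D_i\le2r$. For $n\ge2$, Lemma 5 therefore gives
$$\mathbb E\Gamma^4\le\frac{10\,r^2\sigma^2}{a^4n^2}=\frac{\sigma^2}{a^2n}\cdot\frac{10\tan^2r}{n}.$$
This proves (b) for $n\ge2$. For $n=1$, simply $\mathbb E\hat t^2=\sigma^2$. $\square$

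**Proof of Theorem 3(a).** We have $\sigma\le r$ and $h\ge a\ge c$. Since $\hat t\le2r$, we may assume that the minimum defining $\Delta$ is less than 1. In particular, $x\le n$.

If $r\ge\pi/4$, then $8\le11r$, and Theorem 1(b) gives $\hat t\le11\Delta$ with probability at least $1-e^{-x}$.

If $r<\pi/4$, apply Theorem 1(c) with $R=2r$. With the same probability,
$$\hat t\le\frac{12r}{c\sqrt n}+\frac{16r}{c}\sqrt{\frac xn}\le20\Delta,$$
because $16/\sqrt c\le16\cdot2^{1/4}<20$. $\square$

## 6. Lower bounds

Let $e_0,\dots,e_k$ be the standard basis of $\mathbb R^{k+1}$. Take $o=e_0$ and $c=\cos r$, and put
$$q_j^\pm=c\,e_0\pm\sin r\;e_j\in\mathbb S^k\qquad(1\le j\le k).$$
By uniqueness, the barycenter of a law on $B(o,r)$ is fixed by every isometry that preserves the law.

Consider $m$ points $q_j^{\theta_j}$ with distinct indices $j\in J$ and signs $\theta_j$. By symmetry, their barycenter lies in the plane spanned by $e_0$ and $\sum_{j\in J}\theta_je_j$. Each point of the sphere in this plane is equidistant from the $m$ points. So the barycenter is their normalized Euclidean mean,
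$$\cos\omega\;e_0+\frac{\sin\omega}{\sqrt m}\sum_{j\in J}\theta_je_j,\qquad\tan\omega=\frac{\tan r}{\sqrt m}. \tag{13}$$

**Proof of Theorem 2(d).** Let $\mu_k$ be uniform on the $2k$ points $q_j^\pm$. Then $b=e_0$, $\sigma=r$ and $h=a$. With probability at least $1-n^2/k$, the $n$ sampled indices are distinct. On that event, (13) gives $\sin^2\hat t=\tan^2r/(n+\tan^2r)$. Since $\tan^2r=\sigma^2/a^2$, the claim follows. $\square$

**Proof of optimality in Theorem 1(d).** Given $h\in(0,1)$, choose $r$ with $a=h$, and fix $k$. The Hessian of $\frac12d(q_j^\pm,\cdot)^2$ at $e_0$ has eigenvalue 1 along $e_j$ and eigenvalue $a$ in the orthogonal directions. Its average under $\mu_k$ is $\big(a+\frac{1-a}k\big)I$.

By the implicit function theorem, the barycenter is a smooth function of the $2k$ weights near the uniform weights. The delta method and Fatou's lemma give
$$\liminf_{n\to\infty}n\mathbb E\hat t^2\ge\sigma^2\Big(h+\frac{1-h}k\Big)^{-2}.$$
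Now let $k\to\infty$. $\square$

**Proof of Theorem 3(b).** Put
$$\Delta_1=\frac r6\min\Big\{1,\frac1{c\sqrt n}\Big\},\qquad\Delta_2=\frac r6\min\Big\{1,\sqrt{\frac x{cn}}\Big\}.$$
Then $\max(\Delta_1,\Delta_2)\ge\Delta/12$, so it suffices to prove the lower bound for each of $\Delta_1$ and $\Delta_2$.

*The bound $\Delta_1$.* Let $k=2n$, and draw $\theta$ uniformly from $\{\pm1\}^k$. Sample from the uniform law on $\{q_j^{\theta_j}:j\le k\}$. Its barycenter $b_\theta$ is given by (13) with $m=k$.

Let $\theta'$ be obtained from $\theta$ by flipping all unobserved signs. There are at least $k/2$ of them, so $d(b_\theta,b_{\theta'})\ge\sqrt2\sin\omega$. Given the sample, $\theta$ and $\theta'$ have the same law. Hence, with probability at least $1/2$, the error of any estimator is at least
$$\frac{\sin\omega}{\sqrt2}\ge\frac12\min\Big\{1,\frac{\tan r}{\sqrt{2n}}\Big\}\ge\Delta_1 .$$
The same then holds for some fixed $\theta$.

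*The bound $\Delta_2$.* For $m\in(0,1)$ and $|\theta|\le1$, let $\nu_\theta$ give mass $(1-m)/2$ to each of $q_1^\pm$, and mass $m(1\pm\theta)/2$ to $q_2^\pm$. By symmetry, its barycenter is $b_\theta=\cos u\,e_0+\sin u\,e_2$ for some $|u|\le r$. The first-order condition along this great circle is
$$m(u-\theta r)+(1-m)\,w\big(\arccos(c\cos u)\big)\,c\sin u=0 .$$
For $\theta>0$ this forces $u>0$. Since $w\le\pi/2$ on $[0,\pi/2]$, it also gives
$$u\ge\frac{m\theta r}{m+\pi c/2},\qquad\text{while}\qquad d(b_\theta,b_{-\theta})=2u. \tag{14}$$

Take $m=c$ and $\theta=\frac12\min\{1,\sqrt{x/(cn)}\}$. Then $u\ge\theta r/3=\Delta_2$, and
$$\mathrm{KL}\big(\nu_\theta^{\otimes n}\,\|\,\nu_{-\theta}^{\otimes n}\big)=nc\,\theta\log\frac{1+\theta}{1-\theta}\le4nc\,\theta^2\le x .$$
The Bretagnolle–Huber inequality states that $P(E)+Q(E^c)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$ for every event $E$ [Ts, Lemma 2.6]. Apply it to $E=\{d(\tilde b,b_\theta)\ge u\}$. On $E^c$ we have $d(\tilde b,b_{-\theta})>u$. So, under one of the two laws, the error is at least $u$ with probability at least $e^{-x}/4$. $\square$

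Finally, take $n\ge3$ odd, $m=1/n$ and $\theta=1$ in (14). This shows that changing one observation can move the empirical barycenter by at least $2r/(1+\pi nc/2)$. That is the obstruction to the bounded differences method mentioned in Section 1.1.
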